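# Channel polarization from a single inequality: A short proof that polar codes achieve the symmetric capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Arıkan's theorem that polar codes achieve the symmetric capacity $I(W)$ of every binary-input discrete memoryless channel (B-DMC) $W$, with block error probability $O(N^{-1/4})$ and with encoding and decoding complexity $O(N\log N)$. The proof shows that one function of a channel, $\sqrt{I(W)}\,[\log(4/Z(W))]^{-s}$, shrinks on average by a fixed factor at every polarization step. Here $Z(W)$ is the Bhattacharyya parameter and $s>0$ is small. Summing this inequality over the synthesized channels counts the reliable ones directly. No martingale theory, concentration bound, or bootstrapping is needed. The same lines give two known strengthenings of the theorem: error probability $o(2^{-N^\beta})$ for every $\beta<\frac12$, and a gap to capacity that is polynomially small in $N$.

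## I. Introduction and overview

Polar codes reach the symmetric capacity of every B-DMC with explicit, low-complexity encoders and decoders [1]. The codes take only a few lines to describe, but their analysis takes longer. The usual proofs first show that the synthesized channels polarize. A second argument then shows that the good channels become reliable fast enough for a union bound. The purpose of this paper is to replace both steps with one elementary inequality.

This section recalls the construction, states the results, and explains the method. Everything is then proved from the definitions, using only the chain rule for mutual information, Jensen's inequality, and calculus.

### A. Preliminaries

A B-DMC $W$ has input alphabet $\{0,1\}$, a discrete output alphabet $\mathcal Y$, and transition probabilities $W(y|x)$. Logarithms are to base 2. The *symmetric capacity* $I(W)$ is the mutual information between a uniform input and the output. The *Bhattacharyya parameter* is

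$$Z(W)=\sum_{y}\sqrt{W(y|0)W(y|1)}.$$

Both lie in $[0,1]$, and neither changes when the outputs are renamed. The next bound, proved in the Appendix, is needed only for Theorem 1. In it, $h$ is the binary entropy function.

**Proposition 1.** *Every B-DMC satisfies $I(W)\ge 1-h(Z(W)/2)$.*

A channel is *symmetric* if $W(y|1)=W(\pi(y)|0)$ for all $y$, for some involution $\pi$ of $\mathcal Y$. Symmetry is assumed only in Theorem 4.

We write $u_i^j$ for $(u_i,\dots,u_j)$, $u_{\mathcal A}$ for $(u_i:i\in\mathcal A)$, and $\oplus$ for addition modulo 2. Throughout, $N=2^n$ with $n\ge0$.

### B. Channel polarization

*1) Combining and splitting.* Define binary matrices $G_N$ by $G_1=[1]$ and

$$u_1^{2N}G_{2N}=(v_1^NG_N,\;w_1^NG_N),\qquad v_j=u_{2j-1}\oplus u_{2j},\quad w_j=u_{2j}.\tag{1}$$

Let $U_1^N$ be uniform on $\{0,1\}^N$. Send $U_1^NG_N$ through $N$ independent copies of $W$, and call the output $Y_1^N$. The *synthesized channel* $W_N^{(i)}$ is the channel from $U_i$ to $(Y_1^N,U_1^{i-1})$. These are the matrices and channels of [1].

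*2) Polarization and its rate.*

**Theorem 1.** *Fix a B-DMC $W$ and $\epsilon\in(0,1)$. As $N\to\infty$, the proportion of indices with $I(W_N^{(i)})>1-\epsilon$ tends to $I(W)$, and the proportion with $I(W_N^{(i)})<\epsilon$ tends to $1-I(W)$.*

**Theorem 2.** *For each $\beta\in(0,\frac12)$ there is $\mu>0$ such that, for every B-DMC $W$ and every $N$, the set*

$$\mathcal G_N=\{i: Z(W_N^{(i)})\le 2^{-N^\beta}\}$$

*has at least $NI(W)-3N^{1-\mu}$ elements.*

Both theorems are proved in Section IV, with Theorem 1 as a corollary of the argument for Theorem 2.

*3) The method.* For a parameter $s\in(0,1]$, define

$$\Lambda(W)=\log\frac{4}{Z(W)},\qquad \Phi(W)=\frac{\sqrt{I(W)}}{\Lambda(W)^{s}}.\tag{2}$$

When $Z(W)=0$, we take $\Lambda(W)=\infty$ and $\Phi(W)=0$. Always $\Lambda\ge2$ and $0\le\Phi\le1$.

We show that the average of the *potential* $\Phi$ decreases by a fixed factor at each step of the construction. When $Z$ is not small, the step divides the capacity unevenly, and the gain comes from the concavity of the square root. When $Z$ is small, the step nearly doubles $\Lambda$ on one branch and lowers it by at most 1 on the other, and the gain comes from the denominator.

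A channel with small potential either has little capacity or is extremely reliable. Since total capacity is conserved, nearly all of it must end up on extremely reliable channels.

### C. Polar coding

*1) Codes and decoder.* A *polar code* of length $N$ and dimension $K$ is specified by an information set $\mathcal A$ and a frozen vector $u_{\mathcal A^c}$. The set $\mathcal A$ consists of $K$ indices with the smallest values of $Z(W_N^{(i)})$. The message is placed in $u_{\mathcal A}$, and the codeword is $u_1^NG_N$.

The *successive cancellation* (SC) decoder treats $i=1,\dots,N$ in turn. For $i\notin\mathcal A$, it sets $\hat u_i=u_i$. For $i\in\mathcal A$, it takes the bit $\hat u_i$ that maximizes $W_N^{(i)}(y_1^N,\hat u_1^{i-1}|\hat u_i)$, choosing 0 in a tie.

Let $P_e(N,K,\mathcal A,u_{\mathcal A^c})$ be the probability of block error for a uniform message. Let $P_e(N,K,\mathcal A)$ be its average over all frozen vectors.

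*2) Coding theorems.* The main result of [1] is contained in the following statement, proved in Section V.

**Theorem 3.** *Let $\beta$ and $\mu$ be as in Theorem 2. For every B-DMC $W$, a polar code with $K\le NI(W)-3N^{1-\mu}$ satisfies*

$$P_e(N,K,\mathcal A)\le N2^{-N^\beta},\tag{3}$$

*and the same bound holds for at least one frozen vector. Consequently, for fixed $R<I(W)$ and $K\le\lceil NR\rceil$, the block error probability is $o(2^{-N^\beta})$ for every $\beta<\frac12$. In particular, it is $O(N^{-1/4})$.*

The right side of (3) depends on neither the rate nor the channel. These affect only how large $N$ must be for the bound to apply.

**Theorem 4.** *If $W$ is symmetric, the conclusions of Theorem 3 hold for every frozen vector.*

This is proved in Section VI.

*3) Complexity.* As in [1], an arithmetic operation is counted at unit cost, and the information set is taken as given.

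**Theorem 5.** *Encoding and SC decoding each take $O(N\log N)$ operations, for any information set and any frozen vector.*

This is proved in Sections VII and VIII.

### D. Relations to previous work

The five theorems are known in substance, and the contribution here is the proof of Theorem 2. The construction, the relations (6)–(8) below, and the arguments of Sections II and V–VIII are due to Arıkan [1]. They are included in compact form to make the paper self-contained.

The proof in [1] obtains polarization from martingale convergence. It then restricts attention to sample paths on which $Z$ eventually stays small and applies a Chernoff bound. Arıkan and Telatar [2] sharpened the second stage to reach every $\beta<\frac12$.

Each stage has since been simplified separately. Alsan and Telatar [3] gave an elementary proof of Theorem 1 by following the mean square of the capacities, but the coding theorem still needs a second stage after it. Tal [4] shortened the second stage, taking almost sure polarization as a hypothesis and using the strong law of large numbers.

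A polynomial gap to capacity was established by Guruswami and Xia [5] and by Hassani, Alishahi, and Urbanke [6]. The use of a contracting square-root potential comes from these works. In [5], the potential is $\sqrt{I(1-I)}$. It yields a rough polarization, which Chernoff bounds then amplify. Błasiok et al. [7] extended this approach to general kernels. Wang [8] obtained sharper tradeoffs between $\beta$ and $\mu$ by an argument with many stages.

The closest precedent is the work of Mondelli, Hassani, and Urbanke [9, Lemmas 5 and 6]. For symmetric channels, they bound the mean of $(Z(1-Z))^a$ for a small exponent $a$, and deduce polynomially small error probability directly from that bound. The device of a small exponent is theirs. Their proof passes through an auxiliary contracting function and uses the two-sided estimate

$$Z\sqrt{2-Z^2}\le Z(W^-)\le 2Z-Z^2,$$

where $Z=Z(W)$ and $W^-$ is defined in Section II. Error probability $2^{-N^\beta}$ requires a further argument there. A product of two channel parameters also appears in a preprint of Dumer [10].

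The potential (2) appears to be new. Its contraction can be checked by hand, and it gives the rate $I(W)$, the error exponent, and the polynomial gap together. It needs only the crude bound $Z(W^-)\le2Z(W)$ and one additional one-step relation, (9). That relation is a form of the strong data-processing inequality for the binary symmetric channel [11]. We prove it by a power series familiar from density evolution [12].

### E. Paper outline

Sections II and III describe one polarization step. Section IV contains the new argument. Sections V and VI derive the coding theorems, and Sections VII and VIII treat complexity. Section IX comments on the constants. The routine one-step calculations are collected in the Appendix.

## II. Recursive channel transformations

From a B-DMC $W$, form the two channels

$$W^-(y_1,y_2|u_1)=\tfrac12\sum_{u_2}W(y_1|u_1\oplus u_2)W(y_2|u_2),\tag{4}$$

$$W^+(y_1,y_2,u_1|u_2)=\tfrac12\,W(y_1|u_1\oplus u_2)W(y_2|u_2).\tag{5}$$

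Thus $W^-=W_2^{(1)}$ and $W^+=W_2^{(2)}$. Every doubling of the block length repeats this operation.

**Proposition 2.** *For $1\le i\le N$,*

$$W_{2N}^{(2i-1)}=(W_N^{(i)})^-,\qquad W_{2N}^{(2i)}=(W_N^{(i)})^+.$$

*Here $(y_1^{2N},u_1^{2i-2})$ is identified with the pair of outputs $(y_1^N,v_1^{i-1})$ and $(y_{N+1}^{2N},w_1^{i-1})$ of $W_N^{(i)}$, with $v$ and $w$ as in (1).*

The proof is in the Appendix.

## III. Transformation of rate and reliability

The analysis uses only four facts about a single step. They are also proved in the Appendix.

**Proposition 3.** *Every B-DMC $W$ satisfies*

$$I(W^-)+I(W^+)=2I(W),\tag{6}$$

$$Z(W^+)=Z(W)^2,\tag{7}$$

$$Z(W^-)\le 2Z(W),\tag{8}$$

$$I(W^-)\le\bigl(1-Z(W)^2\bigr)I(W).\tag{9}$$

By Proposition 2 and induction, (6) gives

$$\sum_{i=1}^N I(W_N^{(i)})=NI(W).\tag{10}$$

## IV. Channel polarization

### A. Contraction of the potential

**Proposition 4.** *For each $\alpha\in(0,\frac12)$ there is $s\in(0,1]$ such that every B-DMC $W$ satisfies*

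$$\Phi(W^-)+\Phi(W^+)\le 2^{1-\alpha s}\,\Phi(W).\tag{11}$$

*Proof.* Write $I,Z,\Lambda$ for the parameters of $W$. If $I=0$ or $Z=0$, both sides vanish by (6)–(8). Otherwise, (6) and (9) give

$$I(W^\pm)=(1\pm\delta)I\quad\text{for some }\delta\in[Z^2,1],$$

while (7) and (8) give

$$\Lambda(W^+)=2(\Lambda-1),\qquad\Lambda(W^-)\ge\Lambda-1.$$

Using $\sqrt{1+\delta}\le1+\frac\delta2$ and $\sqrt{1-\delta}\le1-\frac\delta2-\frac{\delta^2}8$, we obtain

$$
\begin{aligned}
\frac{\Phi(W^-)+\Phi(W^+)}{\Phi(W)}
&\le\Bigl(\frac{\Lambda}{\Lambda-1}\Bigr)^{s}\Bigl(\sqrt{1-\delta}+2^{-s}\sqrt{1+\delta}\Bigr)\\
&\le\Bigl(\frac{\Lambda}{\Lambda-1}\Bigr)^{s}\Bigl(1+2^{-s}-\frac{Z^4}{8}\Bigr).
\end{aligned}\tag{12}
$$

Fix $T>2$ so large that $c=\log\frac{T}{T-1}$ is less than $\frac12-\alpha$.

*Case $\Lambda\ge T$.* The bound (12) is at most $2^{cs}(1+2^{-s})$. At $s=0$, the logarithm of this expression has value 1 and derivative $c-\frac12<-\alpha$. Hence the expression is at most $2^{1-\alpha s}$ for all small $s>0$.

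*Case $\Lambda<T$.* Now $Z>2^{2-T}$. Since $\Lambda\ge2$, the bound (12) is at most $2^s(2-2^{5-4T})$. As $s\to0$, this tends to a limit below 2, so it too is at most $2^{1-\alpha s}$ for all small $s>0$.

Neither requirement on $s$ involves $W$. ∎

### B. Proof of Theorem 2

Choose $\alpha\in(\beta,\frac12)$, take $s$ from Proposition 4, and put $\mu=(\alpha-\beta)s$. By Proposition 2 and $n$ applications of (11),

$$\sum_{i=1}^N\Phi(W_N^{(i)})\le N^{1-\alpha s}\,\Phi(W)\le N^{1-\alpha s}.$$

If $i\notin\mathcal G_N$, then $\Lambda(W_N^{(i)})<2+N^\beta\le3N^\beta$, and therefore

$$I(W_N^{(i)})\le\sqrt{I(W_N^{(i)})}\le 3N^{\beta s}\,\Phi(W_N^{(i)}).$$

Summing over these indices gives

$$\sum_{i\notin\mathcal G_N}I(W_N^{(i)})\le3N^{1-\mu}.\tag{13}$$

Each index in $\mathcal G_N$ contributes at most 1 to (10). Hence $NI(W)\le|\mathcal G_N|+3N^{1-\mu}$. ∎

### C. Proof of Theorem 1

Fix any $\beta\in(0,\frac12)$. By Proposition 1, $I(W_N^{(i)})\to1$ uniformly over $i\in\mathcal G_N$. So (10) gives $|\mathcal G_N|\le NI(W)+o(N)$, and with Theorem 2 we get $|\mathcal G_N|/N\to I(W)$.

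By (13), all but $o(N)$ of the indices outside $\mathcal G_N$ have $I(W_N^{(i)})<\min(\epsilon,1-\epsilon)$. The two sets in the theorem therefore differ from $\mathcal G_N$ and its complement, respectively, in $o(N)$ indices. ∎

## V. Performance of polar coding

We now prove Theorem 3. Averaging over the message and the frozen vector makes $U_1^N$ uniform. Let $\mathcal E_i$ be the event

$$W_N^{(i)}(Y_1^N,U_1^{i-1}|U_i)\le W_N^{(i)}(Y_1^N,U_1^{i-1}|U_i\oplus1).$$

If the decoder makes its first mistake at position $i$, then $i\in\mathcal A$ and all earlier decisions are correct, so $\mathcal E_i$ occurs. Thus a block error implies $\bigcup_{i\in\mathcal A}\mathcal E_i$.

Write $V=W_N^{(i)}$, and let $\xi$ range over its outputs. Then

$$
\begin{aligned}
P(\mathcal E_i)&=\tfrac12\sum_{u,\xi}V(\xi|u)\,\mathbf 1\{V(\xi|u)\le V(\xi|u\oplus1)\}\\
&\le\tfrac12\sum_{u,\xi}\sqrt{V(\xi|u)V(\xi|u\oplus1)}=Z(W_N^{(i)}).
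\end{aligned}\tag{14}
$$

By Theorem 2, $K\le|\mathcal G_N|$. Since $\mathcal A$ consists of $K$ indices with the smallest Bhattacharyya parameters, $\mathcal A\subseteq\mathcal G_N$. The union bound gives (3), and some frozen vector does at least as well as the average.

For fixed $R<I(W)$, we have $\lceil NR\rceil\le NI(W)-3N^{1-\mu}$ for all large $N$. Applying (3) with an exponent $\beta'\in(\beta,\frac12)$ bounds the error probability by $N2^{-N^{\beta'}}=o(2^{-N^\beta})$. ∎

## VI. Symmetric channels

To prove Theorem 4, let $\pi$ be the involution of the symmetric channel $W$. For $a\in\{0,1\}^N$, define a bijection $\tau_a$ on the pairs $(u_1^N,y_1^N)$. It adds $a$ to $u_1^N$, and it applies $\pi$ to each $y_j$ for which $(aG_N)_j=1$.

By symmetry of $W$ and linearity of the encoder, $\tau_a$ preserves the joint probability $P(u_1^N,y_1^N)$. It therefore preserves

$$W_N^{(i)}(y_1^N,u_1^{i-1}|u_i)=2\sum_{u_{i+1}^N}P(u_1^N,y_1^N).$$

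Since $\tau_a$ also commutes with flipping $u_i$, it preserves the event $\mathcal E_i$.

The map $\tau_a$ carries $\{U_1^N=0\}$ onto $\{U_1^N=a\}$. Hence $P(\mathcal E_i\mid U_1^N=a)$ is the same for all $a$ and equals $P(\mathcal E_i)$. The bound (14), and with it the argument of Section V, thus holds for each message and each frozen vector. ∎

## VII. Encoding

By (1), an encoding of length $2N$ consists of $O(N)$ operations followed by two encodings of length $N$. Its cost satisfies $\chi_E(2N)\le2\chi_E(N)+O(N)$, so $\chi_E(N)=O(N\log N)$.

## VIII. Decoding

Consider a procedure that holds $y_1^N$ and runs for $N$ rounds. In round $i$, it reports the two numbers $W_N^{(i)}(y_1^N,\hat u_1^{i-1}|u)$, $u\in\{0,1\}$, and is then told $\hat u_i$. Given these reports, the SC decoder needs only $O(N)$ further operations.

For $N=1$, the procedure reads its report from $W$. For length $2N$, it runs two procedures of length $N$, one on each half of $y_1^{2N}$. For $i=1,\dots,N$, it obtains their $i$th reports $p(\cdot)$ and $p'(\cdot)$ and does the following.

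1. It reports $\frac12\sum_w p(u\oplus w)\,p'(w)$ for $u\in\{0,1\}$, and receives $\hat u_{2i-1}$.
2. It reports $\frac12\,p(\hat u_{2i-1}\oplus u)\,p'(u)$ for $u\in\{0,1\}$, and receives $\hat u_{2i}$.
3. It passes $\hat u_{2i-1}\oplus\hat u_{2i}$ to the first procedure and $\hat u_{2i}$ to the second.

These reports are correct by Proposition 2. The cost satisfies $\chi_D(2N)\le2\chi_D(N)+O(N)$, so $\chi_D(N)=O(N\log N)$. This completes the proof of Theorem 5. ∎

## IX. Concluding remarks

The constants in the proof are effective. For example, both cases of Proposition 4 hold with $\alpha=\frac1{16}$, $T=4$, and $s=2^{-12}$. This gives Theorem 2 with $\beta=\frac1{32}$ and $\mu=2^{-17}$, which already implies the $O(N^{-1/4})$ bound of [1].

Such values of $\mu$ are far smaller than those reached by the finer analyses in [8] and [9]. The present argument is therefore not suited to estimating practical block lengths. It also leaves aside the separate problem of computing the information set efficiently.

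## Appendix

### A. Proof of Proposition 1

Discard outputs that have probability zero under both inputs, and write

$$W(y|x)=q(y)\bigl(1+(-1)^xd(y)\bigr).$$

Here $q$ is the output distribution for a uniform input, and $|d(y)|\le1$. Let $D=d(Y)$ with $Y\sim q$. The definitions of $Z$ and $I$ become

$$Z(W)=E\sqrt{1-D^2},\qquad I(W)=E\,\psi(D),\tag{15}$$

where

$$\psi(t)=1-h\Bigl(\frac{1-|t|}2\Bigr)=\frac1{\ln2}\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)},\qquad |t|\le1.\tag{16}$$

Now $1-|D|\le\sqrt{1-D^2}$, and $h$ is concave and increasing on $[0,\frac12]$. Hence

$$1-I(W)=E\,h\Bigl(\frac{1-|D|}2\Bigr)\le h\Bigl(\frac{Z(W)}2\Bigr).\qquad∎$$

### B. Proof of Proposition 2

If $U_1^{2N}$ is uniform, the vectors $V_1^N$ and $V_1'^N$ given by $V_j=U_{2j-1}\oplus U_{2j}$ and $V'_j=U_{2j}$ are independent and uniform. By (1), they are the inputs of two independent systems of length $N$.

Put $\Xi=(Y_1^N,V_1^{i-1})$ and $\Xi'=(Y_{N+1}^{2N},V_1'^{\,i-1})$. Then $(V_i,\Xi)$ and $(V'_i,\Xi')$ are independent input–output pairs of $W_N^{(i)}$, so

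$$P(U_{2i-1}=u,\,U_{2i}=u',\,\Xi=\xi,\,\Xi'=\xi')=\tfrac14\,W_N^{(i)}(\xi|u\oplus u')\,W_N^{(i)}(\xi'|u').$$

Conditioning on $U_{2i}$ gives (5) for the channel $W_N^{(i)}$. Summing over $u'$ and conditioning on $U_{2i-1}$ gives (4). Finally, $(\Xi,\Xi')$ and $(Y_1^{2N},U_1^{2i-2})$ determine each other. ∎

### C. Proof of Proposition 3

In the system of length 2, the bits $U_1\oplus U_2$ and $U_2$ sent over the two copies of $W$ are independent and uniform. The chain rule gives (6):

$$I(W^-)+I(W^+)=I(U_1;Y_1^2)+I(U_2;Y_1^2\mid U_1)=I(U_1^2;Y_1^2)=2I(W).$$

Substituting (5) into the definition of $Z$ gives (7):

$$Z(W^+)=\tfrac12\sum_{u_1,y_1,y_2}\sqrt{W(y_1|u_1)W(y_1|u_1\oplus1)}\,\sqrt{W(y_2|0)W(y_2|1)}=Z(W)^2.$$

In the notation of Appendix A, (4) reads

$$W^-(y_1,y_2|u)=q(y_1)q(y_2)\bigl(1+(-1)^ud(y_1)d(y_2)\bigr).$$

So (15) holds for $W^-$ with $D$ replaced by the product $D_1D_2$ of two independent copies of $D$. Since $1-D_1^2D_2^2\le(1-D_1^2)+(1-D_2^2)$, we obtain (8):

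$$Z(W^-)\le E\sqrt{1-D_1^2}+E\sqrt{1-D_2^2}=2Z(W).$$

The series (16) has positive coefficients and begins with $t^2$, so $\psi(D_1D_2)\le D_2^2\,\psi(D_1)$. Taking expectations gives $I(W^-)\le E[D^2]\,I(W)$. By Jensen's inequality, $Z(W)^2\le E[1-D^2]$, and (9) follows. ∎
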